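\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[A short proof of Takemura's integral representation]
{A short proof of Takemura's integral representation for Fuchsian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takemura's integral representation of solutions to the Fuchsian equation attached to the sixth Painlev\'e equation.
Two divisions of polynomials bring the equation to a form in which the Euler transformation acts by exchanging terms.
The representation for Heun's equation follows by a limit.
\end{abstract}

\maketitle

\section{Introduction}

The Gauss hypergeometric equation is solved by Euler integrals of elementary functions.
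For second-order Fuchsian equations with more singularities, comparable formulae are known only for special parameters.
Two basic examples are Heun's equation
\begin{equation}
y''+\left(\frac{\gamma}{z}+\frac{\delta}{z-1}+\frac{\epsilon}{z-t}\right)y'+\frac{\alpha\beta z-q}{z(z-1)(z-t)}\,y=0,
\label{eq:Heun}
\end{equation}
where $\gamma+\delta+\epsilon=\alpha+\beta+1$, and the equation $D(\theta_0,\theta_1,\theta_t,\theta_\infty;\lambda,\mu)$ whose isomonodromic deformation is governed by the sixth Painlev\'e equation (see Eq.(\ref{eq:D})).

When all four $\theta$'s lie in $\Zint+1/2$, the latter equation is solved on an elliptic curve by the Hermite-Krichever Ansatz (\cite{TakP}).
Takemura \cite[Theorem 5.1]{Tak} proved that certain integrals of these solutions solve the equation in which the $\theta$'s are integers with odd sum.
He deduced a similar result for Heun's equation (\cite[Theorem 7.1]{Tak}).
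The heart of the matter is that an Euler transformation realizes Okamoto's transformation (\cite{Oka}) of the parameters.

There are several routes to results of this kind.
In \cite{Tak,TakM} the equation is lifted to a $2\times2$ system and convolved to a $6\times6$ system, following Dettweiler-Reiter \cite{DR} and Filipuk \cite{Fil}. A quotient of rank two is then identified through an explicit change of basis.
Novikov \cite{Nov} obtained a companion transformation for the Fuchs pair of the sixth Painlev\'e equation, and Kazakov and Slavyanov \cite{KS} obtained it from a different $2\times2$ system (we follow the account of these two papers in \cite[section 4]{TakM}).
Nagoya and Yamada \cite[Theorem 2.5]{NY} gave operator identities for a quantization of the equation, which they check by direct computation.

In this paper we work with the scalar equation alone.
Let $\lambda$ and $\tilde\lambda$ be the apparent singularities before and after Okamoto's transformation.
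We divide the coefficients of the equation by $(z-\lambda)(z-\tilde\lambda)$ and obtain a form of the equation which treats the two points symmetrically.
All coefficients in this form have degree at most one, so its Euler transform can be read off.
Seeking a form that is stable under the Euler transformation is the idea behind \cite{DR,KS}; our contribution is this particular form.
We need no matrices, no deformation in $t$, no comparison of contours with Pochhammer's contour, and no property of the Hermite-Krichever solution other than its differential equation.

Section \ref{sec:FE} contains the symmetric form, and section \ref{sec:Euler} its Euler transform.
Takemura's theorem is proved in section \ref{sec:intrep}, and Heun's equation is treated in section \ref{sec:Heun}.

\section{Fuchsian equation with an apparent singularity} \label{sec:FE}

Let $t\neq0,1$, and set
\begin{align*}
& \kappa_1=\frac{\theta_\infty-\theta_0-\theta_1-\theta_t}{2},\qquad \kappa_2=-\frac{\theta_\infty+\theta_0+\theta_1+\theta_t}{2},\\
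& P(z)=z(z-1)(z-t),\qquad Q(z)=P(z)\left(\frac{\theta_0}{z}+\frac{\theta_1}{z-1}+\frac{\theta_t}{z-t}\right).
\end{align*}
Thus $Q$ is a polynomial of the form $-(\kappa_1+\kappa_2)z^2+\cdots$.
The equation $D(\theta_0,\theta_1,\theta_t,\theta_\infty;\lambda,\mu)$, called $D_{y_1}$ in \cite{Tak}, is
\begin{align}
& y''+\left(\frac{1-\theta_0}{z}+\frac{1-\theta_1}{z-1}+\frac{1-\theta_t}{z-t}-\frac{1}{z-\lambda}\right)y' \label{eq:D}\\
& \qquad +\left(\frac{\kappa_1(\kappa_2+1)}{z(z-1)}+\frac{\lambda(\lambda-1)\mu}{z(z-1)(z-\lambda)}-\frac{t(t-1)H}{z(z-1)(z-t)}\right)y=0, \nonumber\\
& t(t-1)H=P(\lambda)\mu^2-Q(\lambda)\mu+\lambda(\lambda-1)\mu+\kappa_1(\kappa_2+1)(\lambda-t). \nonumber
\end{align}
Put $u=z-\lambda$. After multiplication by $P/u$, Eq.(\ref{eq:D}) reads $Ly=0$, where
\begin{equation}
Ly=\left(\frac{P}{u}y'\right)'-\frac{Q}{u}y'+\left\{\frac{\mu P(\lambda)}{u^2}+\frac{\mu Q(\lambda)-\mu^2P(\lambda)}{u}+\kappa_1(\kappa_2+1)\right\}y.
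\label{eq:L}
\end{equation}
This is essentially the way the equation is written in \cite{DIL}.

From now on we assume $\mu\neq0$ and $\kappa_1\neq0$.
Okamoto's transformation fixes $t$ and $\mu$, and replaces the other parameters by
\begin{equation}
\tilde\theta_j=\theta_j+\kappa_1\quad(j=0,1,t),\qquad \tilde\theta_\infty=-\kappa_2,\qquad \tilde\lambda=\lambda+\frac{\kappa_1}{\mu}.
\label{eq:Oka}
\end{equation}
Let $\tilde L$ be the operator in Eq.(\ref{eq:L}) for the new parameters. It is built from $P$ and
\begin{equation}
\tilde\kappa_1=-\kappa_1,\qquad \tilde\kappa_2=\kappa_2-\kappa_1,\qquad \tilde Q=Q+\kappa_1P',\qquad \tilde u=z-\tilde\lambda .
\label{eq:tilde}
\end{equation}
In particular the transformation is an involution.

As $\lambda\neq\tilde\lambda$, the polynomials $u$ and $\tilde u$ span those of degree at most one.
Division by $u\tilde u$ therefore defines a monic linear polynomial $m$ and constants $a,\tilde a,b,\tilde b$ such that
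\begin{align}
P&=m\,u\tilde u+au+\tilde a\tilde u, \label{eq:divP}\\
-Q-\kappa_1(mu+\tilde a)&=\kappa_2\,u\tilde u+bu+\tilde b\tilde u. \label{eq:divQ}
\end{align}

\begin{prop} \label{prop:form}
For arbitrary analytic functions $y$ and $\tilde y$, define $h,g,\tilde h,\tilde g$ by
\begin{equation}
h=\tilde u\,y'+\kappa_1y=u\,g,\qquad \tilde h=u\,\tilde y'-\kappa_1\tilde y=\tilde u\,\tilde g.
\label{eq:hg}
\end{equation}
Then
\begin{align}
Ly&=(mh+ay'+\tilde ag)'+\kappa_2h+by'+\tilde bg, \label{eq:form}\\
\tilde L\tilde y&=(m\tilde h+a\tilde g+\tilde a\tilde y')'+(\kappa_2-\kappa_1)\tilde h+b\tilde g+\tilde b\tilde y'. \label{eq:formt}
\end{align}
\end{prop}

\begin{proof}
By Eqs.(\ref{eq:divP}, \ref{eq:divQ}),
\begin{align*}
mh+ay'+\tilde ag&=\frac{P}{u}y'+\kappa_1\Big(m+\frac{\tilde a}{u}\Big)y,\\
\kappa_2h+by'+\tilde bg&=-\frac{Q}{u}y'-\kappa_1\Big(m+\frac{\tilde a}{u}\Big)y'+\kappa_1\Big(\kappa_2+\frac{\tilde b}{u}\Big)y.
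\end{align*}
The derivative of the first line plus the second line equals
\[
\left(\frac{P}{u}y'\right)'-\frac{Q}{u}y'+\kappa_1\Big(-\frac{\tilde a}{u^2}+\frac{\tilde b}{u}+\kappa_2+1\Big)y.
\]
At $z=\lambda$ we have $u=0$ and $\mu\tilde u=-\kappa_1$, so Eqs.(\ref{eq:divP}, \ref{eq:divQ}) give $-\kappa_1\tilde a=\mu P(\lambda)$ and $\kappa_1\tilde b=\mu Q(\lambda)-\mu^2P(\lambda)$.
This proves Eq.(\ref{eq:form}).

Differentiating Eq.(\ref{eq:divP}) gives $P'=u\tilde u+(mu+\tilde a)+(m\tilde u+a)$.
Subtract $\kappa_1$ times this from Eq.(\ref{eq:divQ}) to get
\[
-\tilde Q-\tilde\kappa_1(m\tilde u+a)=\tilde\kappa_2\,u\tilde u+bu+\tilde b\tilde u.
\]
Thus Eqs.(\ref{eq:divP}, \ref{eq:divQ}) hold for the new parameters with the same $m$, and with $(u,a,b)$ and $(\tilde u,\tilde a,\tilde b)$ exchanged.
Hence Eq.(\ref{eq:formt}) is Eq.(\ref{eq:form}) for the new parameters.
\end{proof}

\section{Euler transformation} \label{sec:Euler}

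Let $\Gamma$ be a closed contour in the $w$-plane which avoids $\lambda$, and let $z$ vary in a small disc which meets neither $\Gamma$ nor $\tilde\lambda$.
Let $y(w)$ be analytic along $\Gamma$, and suppose that $y(w)(z-w)^{\kappa_1}$ returns to its initial branch.
The same then holds with $y$ replaced by any linear combination $\phi$ of $y$ and its derivatives whose coefficients are rational and have no poles on $\Gamma$.
For such $\phi$, set
\[
I\phi(z)=\int_\Gamma\phi(w)(z-w)^{\kappa_1}dw,\qquad
J\phi(z)=(I\phi)'(z)=\kappa_1\int_\Gamma\phi(w)(z-w)^{\kappa_1-1}dw.
\]
For every monic linear polynomial $\ell$ we have
\begin{equation}
I(\phi')=J\phi,\qquad J(\phi')=(J\phi)',\qquad J(\ell\phi)=\ell\,J\phi-\kappa_1I\phi .
\label{eq:rules}
\end{equation}
The first two rules are integration by parts, and the third follows from $\ell(w)=\ell(z)-(z-w)$.

\begin{prop} \label{prop:Euler}
The function
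\begin{equation}
\tilde y(z)=Ig(z)=\int_\Gamma\frac{(w-\tilde\lambda)y'(w)+\kappa_1y(w)}{w-\lambda}\,(z-w)^{\kappa_1}dw
\label{eq:Euler}
\end{equation}
satisfies $\tilde L\tilde y=J(Ly)$. In particular, $Ly=0$ implies $\tilde L\tilde y=0$.
\end{prop}

\begin{proof}
By definition $Jg=\tilde y'$. We apply $J$ to the two expressions for $h$ in Eq.(\ref{eq:hg}):
\begin{align*}
Jh&=J(ug)=u\tilde y'-\kappa_1\tilde y=\tilde h,\\
Jh&=\tilde u\,J(y')-\kappa_1I(y')+\kappa_1Jy=\tilde u\,J(y').
\end{align*}
So $J$ sends $g,\,h,\,y'$ to $\tilde y',\,\tilde h,\,\tilde g$ respectively.
Moreover
\[
J((mh)')=(m\tilde h-\kappa_1Ih)'=(m\tilde h)'-\kappa_1\tilde h.
\]
Therefore $J$ sends the right side of Eq.(\ref{eq:form}) to the right side of Eq.(\ref{eq:formt}).
\end{proof}

\section{Integral representation of solutions to the Fuchsian equation} \label{sec:intrep}

Let $\wp$ be the Weierstrass function with periods $2\omega_1,2\omega_3$.
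Write $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$, $e_j=\wp(\omega_j)$ $(j=1,2,3)$, and set
\begin{align*}
& \tilde\wp(x)=\frac{\wp(x)-e_1}{e_2-e_1},\qquad t=\tilde\wp(\omega_3),\\
& (\theta_0,\theta_1,\theta_t,\theta_\infty)=\left(l_1+\tfrac12,\ l_2+\tfrac12,\ l_3+\tfrac12,\ -l_0+\tfrac12\right).
\end{align*}
Every $t\neq0,1$ arises in this way.
We assume $l_0+l_1+l_2+l_3\in2\Zint$, so that
\[
\kappa_1=-\frac{l_0+l_1+l_2+l_3+1}{2}\in\Zint+\frac12 .
\]
The \emph{elliptic form} of Eq.(\ref{eq:D}) is the equation for $f$ obtained by the substitution
\begin{equation}
y(\tilde\wp(\xi))=\Pi(\xi)f(\xi),\qquad \Pi(\xi)=\prod_{j=1}^3(\wp(\xi)-e_j)^{l_j/2}.
\label{eq:subst}
\end{equation}
For integers $l_0,\dots,l_3$, the function $f_{HK}$ of \cite{Tak} is a solution of this elliptic form.
It is distinguished by being a linear combination of the functions $e^{\rho\xi}\sigma(\xi+\omega_i-\xi_0)/\sigma(\xi+\omega_i)$ and their derivatives, for some constants $\rho$ and $\xi_0$.
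The theorem below holds for every solution, so we make no use of this expression.

We give the integrals the same meaning as in \cite{Tak}.
Let $z=\tilde\wp(x)\notin\{0,1,t,\infty,\lambda,\tilde\lambda\}$ and $i\in\{0,1,2,3\}$.
Take a path from $-x+2\omega_i$ to $x$ in whose interior $\tilde\wp\notin\{0,1,t,\infty,\lambda,z\}$.
(A path may also cross an excluded point at which the integrand is regular, since a small detour does not alter the integral.)
Let $C_i$ be the figure-eight cycle which circles $-x+2\omega_i$ clockwise, follows the path, circles $x$ anticlockwise, and follows the path back.
Then $\int_{-x+2\omega_i}^x$ denotes the ordinary integral if $\kappa_1>-1$, and $\frac12\int_{C_i}$ otherwise.

\begin{thm} \label{thm:main}
Assume that $l_0+l_1+l_2+l_3\in2\Zint$ and $\mu\neq0$, and put $\tilde\lambda=\lambda+\kappa_1/\mu$.
Let $f$ be any solution of the elliptic form of Eq.(\ref{eq:D}), and set
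\begin{align}
G(\xi)=\frac{\Pi(\xi)}{\tilde\wp(\xi)-\lambda}\Bigg[&\bigg\{\frac{\kappa_1}{e_2-e_1}+(\tilde\wp(\xi)-\tilde\lambda)\sum_{j=1}^3\frac{l_j}{2(\wp(\xi)-e_j)}\bigg\}\wp'(\xi)f(\xi) \label{eq:G}\\
&+(\tilde\wp(\xi)-\tilde\lambda)f'(\xi)\Bigg]. \nonumber
\end{align}
Then, for $i=0,1,2,3$, the function
\begin{equation}
\tilde y^{(i)}(z)=\int_{-x+2\omega_i}^{x}G(\xi)\,(z-\tilde\wp(\xi))^{\kappa_1}d\xi,\qquad z=\tilde\wp(x),
\label{eq:main}
\end{equation}
solves $D(\tilde\theta_0,\tilde\theta_1,\tilde\theta_t,\tilde\theta_\infty;\tilde\lambda,\mu)$, where
\begin{align}
&\tilde\theta_0=\frac{-l_0+l_1-l_2-l_3}{2},\qquad \tilde\theta_1=\frac{-l_0-l_1+l_2-l_3}{2}, \label{eq:thetas}\\
&\tilde\theta_t=\frac{-l_0-l_1-l_2+l_3}{2},\qquad \tilde\theta_\infty=\frac{-l_0+l_1+l_2+l_3}{2}+1. \nonumber
\end{align}
\end{thm}

\begin{proof}
The parameters in Eq.(\ref{eq:thetas}) are those of Eq.(\ref{eq:Oka}).
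Let $y$ be the solution of $Ly=0$ given by Eq.(\ref{eq:subst}), and put $w=\tilde\wp(\xi)$. Then
\[
g(w)\,dw=\frac{\kappa_1\Pi f\,d\tilde\wp+(\tilde\wp-\tilde\lambda)\,d(\Pi f)}{\tilde\wp-\lambda}=G(\xi)\,d\xi .
\]

Both ends of the path are simple zeros of $z-\tilde\wp(\xi)$, and $y(\tilde\wp(\xi))$ is analytic along the whole path, ends included.
Each circle of $C_i$ therefore preserves $y$ and changes the sign of $(z-\tilde\wp(\xi))^{\kappa_1}$.
This has two consequences.
First, $y(w)(z-w)^{\kappa_1}$ returns to its initial branch along the closed contour $\Gamma=\tilde\wp(C_i)$.
Second, the two passages along the path contribute equally to $\int_{C_i}$.
If $\kappa_1>-1$, the contribution of the circles tends to zero with their radii, so the integral in Eq.(\ref{eq:main}) equals $\frac12\int_{C_i}$ in this case too.

By Cauchy's theorem $C_i$ can be kept fixed while $z$ varies slightly.
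Hence $2\tilde y^{(i)}$ is the function in Eq.(\ref{eq:Euler}), and Proposition \ref{prop:Euler} gives $\tilde L\tilde y^{(i)}=0$.
\end{proof}

The case $l_0,\dots,l_3\in\Zint$, $f=f_{HK}$ is \cite[Theorem 5.1]{Tak}.
Since Okamoto's transformation is an involution, we may also start from the equation to be solved, as in \cite[Corollary 5.2]{Tak}.

\begin{cor}
Let $\tilde\theta_0,\tilde\theta_1,\tilde\theta_t,\tilde\theta_\infty$ be integers with odd sum, let $\tilde\lambda\in\Cplx$, and let $\mu\neq0$. Set
\begin{align*}
&\kappa_1=\frac{\tilde\theta_0+\tilde\theta_1+\tilde\theta_t-\tilde\theta_\infty}{2},\qquad \lambda=\tilde\lambda-\frac{\kappa_1}{\mu},\qquad l_0=\tfrac12-\kappa_1-\tilde\theta_\infty,\\
&l_1=\tilde\theta_0-\kappa_1-\tfrac12,\qquad l_2=\tilde\theta_1-\kappa_1-\tfrac12,\qquad l_3=\tilde\theta_t-\kappa_1-\tfrac12 .
\end{align*}
Then $l_0,\dots,l_3$ are integers, and the functions in Eq.(\ref{eq:main}) are solutions of $D(\tilde\theta_0,\tilde\theta_1,\tilde\theta_t,\tilde\theta_\infty;\tilde\lambda,\mu)$.
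\end{cor}

\begin{proof}
As $\kappa_1\in\Zint+1/2$, the $l_i$ are integers and their sum $-2\kappa_1-1$ is even. They satisfy Eq.(\ref{eq:thetas}), so Theorem \ref{thm:main} applies.
\end{proof}

Suppose that the scalar equation arises from a Fuchsian system $Y'=(a_{jk}(z))Y$ by eliminating the second component.
Then each solution $y_1=\tilde y^{(i)}$ is completed to a solution of the system by $y_2=(y_1'-a_{11}y_1)/a_{12}$.

\section{Integral representation of solutions to Heun's equation} \label{sec:Heun}

As in \cite{Tak}, Heun's equation is reached by sending $\tilde\lambda$ to infinity.
Limits of analytic functions are understood to be locally uniform.

\begin{thm} \label{thm:Heun}
Assume that $\gamma,\delta,\epsilon,\alpha+1/2,\beta+1/2\in\Zint$ and $\gamma+\delta+\epsilon=\alpha+\beta+1$. Set
\begin{align*}
&(l_0,l_1,l_2,l_3)=\left(\alpha-\tfrac32,\ \beta-\gamma+\tfrac12,\ \beta-\delta+\tfrac12,\ \beta-\epsilon+\tfrac12\right),\\
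&r=t(\alpha-\epsilon)+\alpha-\delta-q/\beta .
\end{align*}
If $\alpha-\beta\neq1$, put $\lambda=r/(\alpha-\beta-1)$ and let $\mu\to0$.
If $\alpha-\beta=1$, put $\lambda=\lambda_0/s$ and $\mu=\mu_0s^2$, where $\mu_0\neq0$ and $\mu_0\lambda_0^2=r$, and let $s\to0$.
Suppose that the functions $G$ of Eq.(\ref{eq:G}), multiplied by factors independent of $\xi$, converge to $G_0$.
Then, for $i=0,1,2,3$, the function
\[
\int_{-x+2\omega_i}^{x}G_0(\xi)\,(z-\tilde\wp(\xi))^{-\beta}d\xi,\qquad z=\tilde\wp(x),
\]
solves Heun's equation (Eq.(\ref{eq:Heun})).
\end{thm}

\begin{proof}
Here $(\tilde\theta_0,\tilde\theta_1,\tilde\theta_t)=(1-\gamma,1-\delta,1-\epsilon)$, $\tilde\kappa_1=-\kappa_1=\beta$ and $\tilde\kappa_2=\alpha-2$.
The integrals over the compact cycle $C_i$ converge together with their derivatives in $z$.
By Theorem \ref{thm:main}, it is enough to show that the coefficients of
\[
\tilde u\tilde Ly=Py''+\Big(P'-\tilde Q-\frac{P}{\tilde u}\Big)y'+Vy
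\]
tend to those of Eq.(\ref{eq:Heun}) multiplied by $P$, where
\[
V=\frac{\mu P(\tilde\lambda)}{z-\tilde\lambda}+\mu\tilde Q(\tilde\lambda)-\mu^2P(\tilde\lambda)+\beta(\alpha-1)(z-\tilde\lambda).
\]
Put $n=\mu\tilde\lambda=\mu\lambda-\beta$.
In both cases $n\to-\beta\neq0$, $\tilde\lambda\to\infty$ and $\lambda(n+\alpha-1)\to r$.
Thus $P/\tilde u\to0$, and the coefficient of $y'$ has the required limit.
Write $\tilde Q=(2-\alpha-\beta)z^2+cz+\cdots$, where $c=t(\gamma+\delta-2)+\gamma+\epsilon-2$.
Substituting $\mu=n/\tilde\lambda$ in $V$ gives
\[
V=\{\beta(\alpha-1)-n\}z-(n+\beta)(n+\alpha-1)\tilde\lambda+n\{(n+1)(1+t)+c\}+O(1/\tilde\lambda).
\]
Since $(n+\beta)\tilde\lambda=n\lambda$, this tends to
\[
\alpha\beta z+\beta r-\beta\{t(\alpha-\epsilon)+\alpha-\delta\}=\alpha\beta z-q. \qedhere
\]
\end{proof}

With $f=f_{HK}$ and powers of $\mu$ as the factors, this is \cite[Theorem 7.1 (i)]{Tak}.
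Part (ii) of that theorem is the same statement in the variable $x$.
Indeed, put $(k_0,k_1,k_2,k_3)=(\alpha-\beta-\frac12,\frac12-\gamma,\frac12-\delta,\frac12-\epsilon)$.
The substitution in Eq.(\ref{eq:subst}), with $k_j$ in place of $l_j$, turns Eq.(\ref{eq:Heun}) into
\[
-f''(x)+\sum_{i=0}^3k_i(k_i+1)\wp(x+\omega_i)f(x)=Ef(x),
\]
where
\[
E=4(e_1-e_2)q-4\alpha\beta e_1+e_1(k_2+k_3)^2+e_2(k_3+k_1)^2+e_3(k_1+k_2)^2.
\]
This equation is therefore solved by $\prod_{j=1}^3(\wp(x)-e_j)^{-k_j/2}$ times the integrals of Theorem \ref{thm:Heun}, with
\[
r=\frac{E-\sum_{j=1}^3k_j(k_j+2k_0)e_j}{4\beta(e_2-e_1)}-\Big(k_0-\frac12\Big)\frac{e_1}{e_2-e_1}.
\]
In particular, the last term of the formula for $\lambda$ in part (ii), in the arXiv version of \cite{Tak}, should read $-e_1/(e_2-e_1)$.

\end{document}
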